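# Optimal exponential attractors and inertial manifolds for a hinged-free plate in a wind flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonheure, Gazzola, Lasiecka and Webster proved that a weakly damped hinged-free plate driven by a non-conservative force has a generalized exponential attractor. Its dimension is finite in a weak topology, and its rate of attraction is unspecified. Under the same hypotheses we construct an exponential attractor of finite fractal dimension in $H^4\times H^2$ that attracts at the exact rate $e^{-kt/2}$, where $k>0$ is the damping. No compact set attracts faster. For a dense set of loads we also construct a linear inertial manifold, and we show that for other loads a $C^1$ inertial manifold can fail to exist.

## 1. Introduction

Let $\Omega=(0,\pi)\times(-\ell,\ell)$ and $\sigma\in(0,1)$. Let $k,S>0$, $P,\alpha\in\mathbb R$ and $g\in H:=L^2(\Omega)$. We study

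$$
\begin{cases}
u_{tt}+ku_t+\Delta^2u+(P-S\|u_x\|^2)u_{xx}=g+\alpha u_y&\text{in }\Omega,\\
u=u_{xx}=0&\text{at }x=0,\pi,\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{at }y=\pm\ell.
\end{cases}\tag{1}
$$

Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $H$. Let $A$ be $\Delta^2$ with these boundary conditions. It is positive and self-adjoint, its domain is a closed subspace of $H^4$, and
$$V:=\operatorname{dom}A^{1/2}=\{u\in H^2:u=0\text{ at }x=0,\pi\}.$$
Put $B=-\partial_x^2$, $D=\partial_y$ and $L=A-\alpha D$. Then (1) reads
$$u''+ku'+Lu+q(t)Bu=g,\qquad q=S(Bu,u)-P.\tag{2}$$

We use the following facts from [1, §2 and §4.2].

- Problem (1) generates a continuous semigroup $S_t$ on $Y=V\times H$. Data in $\operatorname{dom}A\times V$ give strong solutions, and every trajectory is a limit of strong solutions.
- Orbits of bounded sets are bounded, and there is a bounded, positively invariant absorbing set $\mathcal B$.
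- On each bounded positively invariant set, $S_t$ has Lipschitz constant at most $Ce^{at}$ for some $C,a>0$.

### Previous results

The main theorem of [1] (Theorem 3.1 there) gives a global attractor $\mathcal A$ that is bounded in $H^4\times H^2$ and has finite fractal dimension in $Y$. It also gives a *generalized* exponential attractor. The dimension of that set is shown to be finite only in $L^2\times V'$, and neither extra regularity nor an explicit rate is obtained.

For the related clamped Berger plate in a flow, Howell, Lasiecka and Webster [2] obtain an exponential attractor of finite dimension in the energy space when the damping is large; see also [3, Theorem 8.2]. Exponential attractors for extensible beams go back to Eden and Milani [4]. Related non-conservative problems with nonlinear damping are studied in [5]. Zhao, Zhong and Zhu [6] derive attraction rates from the decay of a measure of noncompactness, but their attracting sets are not required to be finite-dimensional.

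I know of no earlier result giving the optimal rate, or an inertial manifold, for (1).

### New results

Write $\operatorname{dist}$ for the Hausdorff semidistance in $Y$.

**Theorem A.** *For all $k,S>0$, $P,\alpha\in\mathbb R$ and $g\in H$ there is a compact, positively invariant set $\mathcal M\supset\mathcal A$ such that:*

1. *$\mathcal M$ is bounded in $H^4\times H^4$ and has finite fractal dimension in $H^4\times H^2$, hence in $Y$.*
2. *For every bounded $\mathcal D\subset Y$,*
$$\operatorname{dist}(S_t\mathcal D,\mathcal M)\le C_{\mathcal D}\,e^{-kt/2}\qquad(t\ge0).$$
3. *This rate is optimal. If $\mathcal D$ is bounded and has nonempty interior, there is $c_{\mathcal D}>0$ such that every nonempty compact $\mathcal K\subset Y$ satisfies*
$$\operatorname{dist}(S_t\mathcal D,\mathcal K)\ge c_{\mathcal D}\,e^{-kt/2}\qquad(t\ge0).$$

Let $\mathcal G$ be the space of real-valued finite linear combinations of generalized eigenfunctions of $L$.

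**Theorem B.** *The space $\mathcal G$ is dense in $H$. Let $g\in\mathcal G$, for example $g=0$, and let the other parameters be arbitrary. For every $\gamma\in(0,k/2)$ there is a finite-dimensional subspace $F\subset\operatorname{dom}A$ such that $F\times F$ is positively invariant and*
$$\operatorname{dist}(S_t\mathcal D,F\times F)\le C_{\mathcal D}e^{-\gamma t}$$
*for every bounded $\mathcal D$. Thus $F\times F$ is an inertial manifold, and the dynamics on $\mathcal A$ is given exactly by a finite system of cubic ODEs.*

Let $H_m=\{\psi(y)\sin mx\}\subset H$, and let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $A$ in $H_1$.

**Theorem C.** *Fix $S>0$ and $\kappa\in(0,\sqrt8)$. For all but countably many $\varepsilon\in(0,(\mu_2-\mu_1)/2)$, the following holds with $P=\mu_1+\varepsilon$ and $k=\kappa\sqrt\varepsilon$. For a residual set of $(\alpha,g)$ in a ball about the origin of $\mathbb R\times H_1$, the attractor $\mathcal A$ lies in no finite-dimensional $C^1$ submanifold of $Y$.*

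So Theorem B cannot be extended to all loads, even if curved $C^1$ manifolds are allowed.

### Method

We first diagonalize the non-self-adjoint operator $L$ up to a finite block. The main difficulty is then the endpoint rate $k/2$. Iterating a quasi-stability estimate with a fixed time step loses a constant factor at each step, and hence part of the exponent. We instead refine a covering at frequency $2^n$ only once in every $3^n$ units of time. The cost per unit time is of order $\sum n(2/3)^n<\infty$, and nothing is lost in the exponent.

Several ingredients are classical. The separation of variables for $A$ follows [7], and Lemma 2 uses the perturbation method of [8, Chapter V]. Building an exponential attractor from finite nets is standard [9]. Flat inertial manifolds are known for hinged beams without flow (Bianchi and Marzocchi; see also [10]). The idea that infinitely many eigenvalues with equal real part obstruct $C^1$ inertial manifolds is due to Mora and Solà-Morales [11].

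Constants $c,C>0$ may depend on the data of (1), but not on time or on mode indices.

## 2. Diagonalization of $L$

The operators $A,B,D$ respect the orthogonal decomposition $H=\bigoplus_{m\ge1}H_m$, and $B=m^2$ on $H_m$. Identify $H_m$ with $L^2(-\ell,\ell)$. Then $A$ acts as $A_m=(\partial_y^2-m^2)^2$, with
$$\psi''-\sigma m^2\psi=\psi'''-(2-\sigma)m^2\psi'=0\quad\text{at }\pm\ell.$$
The norm of $V$ is equivalent to the $H^2$ norm. Interpolation and the min–max principle therefore give
$$\|Du\|\le C\|A^{1/4}u\|,\qquad \#\{\text{eigenvalues of }A\text{ in }(0,R^2]\}\le CR.\tag{3}$$

**Lemma 1.**

(a) *The eigenvalues of $A_m$ are simple and at least $(1-\sigma^2)m^4$. At most two are $\le m^4$.*

(b) *Write the others as $\rho_n^4$, where $\rho_n^2=m^2+\xi_n^2$ and $0<\xi_1<\xi_2<\cdots$. Put $\xi_0=0$ and $\rho_0=m$. There is $R_0$, independent of $m$, such that $\xi_{n+1}-\xi_n\ge\pi/(8\ell)$ whenever $\rho_n\ge R_0$.*

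(c) *For large $m$, exactly two eigenvalues are $\le m^4$. They have normalized eigenfunctions $e$ (even) and $o$ (odd) with $(De,o)\asymp m$ and $(De,o)-(Do,e)=O(1)$.*

*Proof.* The quadratic form of $A_m$ is
$$\int_{-\ell}^{\ell}\Big[(\psi''-\sigma m^2\psi)^2+2(1-\sigma)m^2\psi'^2+(1-\sigma^2)m^4\psi^2\Big].$$
This gives the lower bound. If $\psi(\pm\ell)=0$, the form equals $\int(\psi''^2+2m^2\psi'^2+m^4\psi^2)$. By min–max, each parity class has at most one eigenvalue $\le m^4$. The function $1$ has Rayleigh quotient $m^4$ and is not an eigenfunction, so there is an even eigenvalue below $m^4$.

Let $\lambda=\rho^4$ with $\rho^2=m^2+\xi^2$ and $\xi>0$. Set
$$\eta=\sqrt{2m^2+\xi^2},\quad p=\sigma m^2+\xi^2,\quad r=(2-\sigma)m^2+\xi^2,\quad G=\frac{\xi r^2}{\eta p^2}.$$
Odd eigenfunctions are combinations of $\sin\xi y$ and $\sinh\eta y$; even ones are combinations of $\cos\xi y$ and $\cosh\eta y$. The first boundary condition fixes the ratio of the coefficients. The second becomes
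$$\tan\xi\ell=G\tanh\eta\ell\quad\text{(odd)},\qquad \cot\xi\ell=-G\coth\eta\ell\quad\text{(even)}.\tag{4}$$
These equations are incompatible, since $G>0$.

For $\lambda<m^4$, put $\xi=i\zeta$, so that $0<\zeta<m<\eta$. The equations become
$$\zeta r^2\coth\zeta\ell=\eta p^2\coth\eta\ell\quad\text{(odd)},\qquad \zeta r^2\tanh\zeta\ell=\eta p^2\tanh\eta\ell\quad\text{(even)}.\tag{5}$$
Together they would force $\zeta=\eta$. This proves (a).

Define
$$\Theta_o=\xi\ell-\arctan(G\tanh\eta\ell),\qquad \Theta_e=\xi\ell-\arctan(G\coth\eta\ell).$$
Equations (4) say $\Theta_o\in\pi\mathbb Z$ and $\Theta_e\in\frac\pi2+\pi\mathbb Z$, respectively. The first also holds at $\xi_0=0$. The function $G$ is smooth and homogeneous of degree zero in $(m,\xi)\ne0$, so $G=O(1)$ and $\partial_\xi G=O(1/\rho)$. For large $\rho$, both phases therefore have $\xi$-derivative in $[\ell/2,2\ell]$, and $|\Theta_o-\Theta_e|\le\pi/4$. This proves (b).

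Now let $\lambda=(m^2-\zeta^2)^2$ be the even eigenvalue below $m^4$. If $\zeta^2\le\sigma m^2/2$, then (5) gives $4\zeta m^4\ge cm^5$. Hence in all cases $\zeta\ge cm$ and $\lambda\le(1-c)m^4$. An eigenfunction is
$$\psi=r\frac{\cosh\zeta y}{\cosh\zeta\ell}+p\frac{\cosh\eta y}{\cosh\eta\ell}.$$
It satisfies $\psi(\ell)=2\sqrt\lambda\asymp m^2$ and $|\psi^{(i)}(y)|\le Cm^{2+i}e^{-cm(\ell-|y|)}$ for $i\le4$. Thus $\|\psi\|^2\asymp m^3$, and $e=\psi/\|\psi\|$ has $e(\ell)^2\asymp m$.

Fix a smooth odd function $\chi$ equal to $1$ on $[\ell/2,\ell]$. Then $\chi e$ is odd and belongs to $\operatorname{dom}A_m$. Both $\|\chi e\|-1$ and $\|(A_m-\lambda)\chi e\|$ are exponentially small in $m$. Since $\lambda\le(1-c)m^4$, the spectral component of $\chi e$ above $m^4$ is exponentially small in the graph norm. So $o$ exists and, with a suitable sign, is exponentially close to $\chi e$ in that norm. Up to exponentially small errors,
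$$(De,o)+(Do,e)=2e(\ell)^2,\qquad (De,o)-(Do,e)=-\int\chi'e^2.$$
This proves (c). ∎

**Lemma 2.** *Let $M$ be a positive self-adjoint operator with compact resolvent in a real Hilbert space, and let $K$ satisfy $\|Ku\|\le\beta\|M^{1/4}u\|$. Let $s_0<s_1<\cdots\to\infty$, and assume:*

- *$\operatorname{dist}(s_n,\operatorname{spec}M)\ge d_n$, where $c_0s_n^{1/2}\le d_n\le s_n$;*
- *each $(s_{n-1},s_n)$ contains exactly one eigenvalue, which is simple;*
- *$\beta\sum s_n^{1/4}/d_n$ is smaller than a suitable absolute constant.*

*Let $E_n$ and $Q_n$ be the Riesz projections of $M$ and $M+K$ for $\{|z|<s_0\}$ if $n=0$, and for $\{s_{n-1}<|z|<s_n\}$ if $n\ge1$. Then $T=\sum Q_nE_n$ satisfies $\|T-I\|\le\frac12$ and maps $\operatorname{ran}E_n$ onto $\operatorname{ran}Q_n$. Moreover,*
$$\|Q_0-E_0\|\le C\beta s_0^{1/4}/d_0,\qquad \|M^{1/4}(Q_n-E_n)\|\le C\beta/c_0.$$
*If $E_n$ has rank one and eigenvalue $\lambda$, the corresponding eigenvalue of $M+K$ is real and equals $\lambda+O(\beta\lambda^{1/4}+\beta^2/c_0)$. All constants are absolute.*

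*Proof.* On the circle $|z|=s_n$ put $\delta(z)=\max(d_n,|z-s_n|/2)\le s_n$. For $\lambda\in\operatorname{spec}M$ we have $|z-\lambda|\ge|s_n-\lambda|$, and hence $|z-\lambda|\ge\delta(z)$. It follows that
$$\|M^{1/4}(M-z)^{-1}\|\le2s_n^{1/4}/\delta(z),\qquad \|K(M-z)^{-1}\|\le\tfrac12.$$
The difference of the resolvents of $M+K$ and $M$ is
$$-(M-z)^{-1}\big(I+K(M-z)^{-1}\big)^{-1}K(M-z)^{-1}.$$
Since $\oint\delta^{-2}|dz|\le C/d_n$, the difference $\Gamma_n$ of the two projections for $\{|z|<s_n\}$ satisfies
$$\|\Gamma_n\|\le C\beta s_n^{1/4}/d_n,\qquad \|M^{1/4}\Gamma_n\|\le C\beta s_n^{1/2}/d_n.$$
Now $Q_n-E_n=\Gamma_n-\Gamma_{n-1}$, with $\Gamma_{-1}=0$. This gives the stated bounds and $\sum\|Q_n-E_n\|\le\frac12$. In particular $Q_n$ and $E_n$ have equal rank. The assertions about $T=I+\sum(Q_n-E_n)E_n$ follow.

The projections $Q_n$ are real, so in the rank-one case the perturbed eigenvalue $\Lambda$ is real. If $e$ is a unit vector in $\operatorname{ran}E_n$, then
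$$(\Lambda-\lambda)(Q_ne,e)=(KQ_ne,e),\qquad (Q_ne,e)\ge\tfrac12.$$
This gives the last estimate. ∎

**Proposition 3.** *There are a real Riesz basis $(\varphi_j)_{j\ge1}$ of $H$, contained in $\operatorname{dom}A$, and an integer $j_0$ with the following properties. The span of $\varphi_1,\dots,\varphi_{j_0}$ is invariant under $L$ and $B$. For $j>j_0$,*
$$L\varphi_j=\omega_j^2\varphi_j,\qquad B\varphi_j=b_j\varphi_j,\qquad \omega_j\ge2,\qquad 0<b_j\le C\omega_j.$$
*Put $\omega_j=1$ for $j\le j_0$. Then $\#\{j:\omega_j\le R\}\le CR$. For $u=\sum u_j\varphi_j$ and $s=0,1,2$,*
$$\|A^{s/2}u\|^2\asymp\sum\omega_j^{2s}u_j^2,\tag{6}$$
*each side being finite exactly when the other is.*

*Proof.* For $\alpha=0$, take eigenfunctions of $A$. Let $\alpha\ne0$.

Apply Lemma 2 to $M=A_m$ and $K=-\alpha D$. Use the midpoints $s$ and half-lengths $d$ of those intervals $(\rho_n^4,\rho_{n+1}^4)$ for which $\rho_n\ge R_1$, where $R_1\ge R_0$. Lemma 1(b) gives $d\ge c\,\xi_{n+1}\rho_{n+1}^2\ge cs^{1/2}$ and
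$$\sum\frac{s^{1/4}}d\le C\sum\frac1{\xi_{n+1}\rho_{n+1}}\le CR_1^{-1/2}\sum\xi_{n+1}^{-3/2}\le CR_1^{-1/2}.$$
So one large $R_1$ works for every $m$. The lemma diagonalizes $L$ in $H_m$, except on $\operatorname{ran}Q_0$.

For large $m$, the projection $E=E_0$ has range $\operatorname{span}(e,o)$. With $Q=Q_0$ we have
$$\|Q-E\|\le C/m,\qquad \|D(Q-E)\|\le C,\qquad \|DE\|\le Cm.$$
The map $J=Q(EQE)^{-1}:\operatorname{ran}E\to\operatorname{ran}Q$ therefore satisfies $EJ=I$, $J=I+O(1/m)$ and $DJ=DE+O(1)$. It conjugates $L|_{\operatorname{ran}Q}$ to $ELJ=A-\alpha EDJ$.

By parity and Lemma 1(c), the matrix of this operator in the basis $e,o$ is
$$\begin{pmatrix}\lambda_e&\tau\\ \tau&\lambda_o\end{pmatrix}+O(1),\qquad |\tau|\asymp m,$$
with real entries. The displayed symmetric matrix has eigenvalue gap at least $2|\tau|$. For large $m$, the perturbed matrix thus has two real eigenvalues within $O(m)$ of $\lambda_e,\lambda_o$, and eigenvectors within $O(1/m)$ of an orthonormal pair.

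Collect the finitely many remaining spaces $\operatorname{ran}Q_0$, and finitely many low eigenvectors, into one block. The direct sum over $m$ of the operators $T$ is an isomorphism of $H$. Hence a basis of this block, together with the other normalized eigenvectors, is a Riesz basis. Outside the block, the eigenvalues are comparable to the corresponding eigenvalues of $A$. The bounds on $b_j$ and on the counting function now follow from Lemma 1(a) and (3).

By (3), $L$ is closed on $\operatorname{dom}A$, with equivalent graph norm, and $L+\mu$ is injective for large $\mu$. Being closed, $L$ extends the block-diagonal operator defined by the basis on its natural domain. That operator plus $\mu$ is surjective for large $\mu$, so the two operators coincide. This proves (6) for $s=2$. The case $s=0$ is the Riesz property, and $s=1$ follows by interpolation. ∎

In particular $\mathcal G=\operatorname{span}\{\varphi_j\}$ is dense in $H$.

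From now on a subscript $j$ denotes a coordinate in this basis. Define
$$|(u,v)|_s^2=\sum\omega_j^{2s}(\omega_j^2u_j^2+v_j^2).$$
Then $|\cdot|:=|\cdot|_0$ is an equivalent norm on $Y$, and $|\cdot|_1$ is an equivalent norm on $\operatorname{dom}A\times V$. For $j>j_0$, equation (2) gives
$$u_j''+ku_j'+(\omega_j^2+b_jq(t))u_j=g_j.\tag{7}$$
This holds for strong solutions, and for all solutions by approximation.

## 3. Estimates along one trajectory

Fix a bounded positively invariant set. In this section constants are uniform over trajectories in that set. Since $q'=2S(Bu,u')$, we have $|q|+|q'|\le C$.

Call $j$ *high* if $\omega_j\ge\omega_*$, where $\omega_*\ge2$ is a sufficiently large constant. For high $j$ put
$$\nu_j(t)=\big(\omega_j^2+b_jq(t)-k^2/4\big)^{1/2}.$$
Then $\nu_j\asymp\omega_j$ and $|\nu_j'|\le C$. For a scalar function $w$, write $[w]_j=(\omega_j^2w^2+w'^2)^{1/2}$.

**Lemma 4.** *Let $j$ be high, let $w''+\nu_j^2w=0$, and let $0\le s\le t$.*

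(a) *We have $c\,e^{-C(t-s)/\omega_j}[w]_j(s)\le[w]_j(t)\le Ce^{C(t-s)/\omega_j}[w]_j(s)$.*

(b) *If $q'=p_0+p_1$, with $|p_0|+|p_0'|\le C$ and $\int_0^\infty|p_1|\le C$, then*
$$[w]_j(t)\le Ce^{C(t-s)/\omega_j^2}[w]_j(s).\tag{8}$$

*Proof.* Drop the index $j$. The action $I=\nu w^2+w'^2/\nu$ is comparable to $[w]^2/\omega$ and satisfies
$$I'=-\frac{bq'}{2\nu^3}(ww')',\qquad |ww'|\le I/2,\qquad |(ww')'|\le\nu I.$$
So $|I'|\le CI/\omega$, which gives (a).

For (b), let $\beta=bp_0/(2\nu^3)$, so that $|\beta|+|\beta'|\le C\omega^{-2}$. Then $\tilde I=I+\beta ww'$ is comparable to $I$, and
$$\tilde I'=\beta'ww'-\frac{bp_1}{2\nu^3}(ww')'\le C(\omega^{-2}+|p_1|)\tilde I.$$
Gronwall's inequality gives (8). ∎

Put $X_g=(\sum g_j\omega_j^{-2}\varphi_j,\,0)\in\operatorname{dom}A\times\{0\}$ and
$$\mathcal K_R=\{X\in Y:|X-X_g|_2\le R\}.$$
By (6), $\mathcal K_R$ is compact in $Y$ and bounded in $H^4\times H^4$.

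**Lemma 5.** *Each trajectory splits as $u=v+h$, where $h$ has only high coordinates, $|(h,h')(0)|\le C$, and $(v,v')(t)$ stays in a fixed $\mathcal K_R$. For high $j$, the function $e^{kt/2}h_j$ solves $w''+\nu_j^2w=0$, and*
$$[h_j]_j(t)\le Ce^{-kt/4}[h_j]_j(0),\qquad |v_j|+|v_j'|\le C|g_j|\omega_j^{-2}.\tag{9}$$
*Moreover, (8) holds along every trajectory.*

*Proof.* For high $j$, let $v_j$ solve (7), with the function $q$ of the given trajectory and initial data $(g_j\omega_j^{-2},0)$. For the other $j$, let $v_j=u_j$. Put $h=u-v$. For high $j$, $h_j$ solves the homogeneous version of (7). By Lemma 4(a), the propagator of that equation is $O(e^{-k(t-s)/4})$ when $\omega_*$ is large. This proves the assertions about $h$.

Let $f=g_j/(\omega_j^2+b_jq)$. Then
$$\omega_j|f-g_j\omega_j^{-2}|+\omega_j|f'|\le C|g_j|\omega_j^{-2}.$$
The pair $(v_j-f,v_j')$ solves the first-order form of the homogeneous equation with forcing $(-f',0)$. Duhamel's formula gives
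$$\omega_j|v_j-g_j\omega_j^{-2}|+|v_j'|\le C|g_j|\omega_j^{-2}.$$
This proves (9) and $(v,v')\in\mathcal K_R$.

By (7), also $|v_j''|\le C|g_j|$ for high $j$. Dominated convergence shows that $v\in C^1([0,\infty);V)\cap C^2([0,\infty);H)$, with uniform bounds. Hence $p_0=2S(Bv,v')$ and $p_0'$ are bounded. By (9), $p_1=q'-p_0=O(e^{-kt/4})$. These bounds do not deteriorate when finitely many more indices are excluded from (8), and Lemma 4(b) gives (8) for all sufficiently large $\omega_j$. We enlarge $\omega_*$ accordingly and redefine the splitting with this value. ∎

**Corollary 6.** *There is $R$ such that $\operatorname{dist}(S_t\mathcal B,\mathcal K_R)\le Ce^{-kt/2}$. For every $R$ there is $R'$ such that $S_t\mathcal K_R\subset\mathcal K_{R'}$ for all $t\ge0$.*

*Proof.* By (8), the part of $(h,h')(t)$ with $\omega_j^2\ge t$ has norm at most $Ce^{-kt/2}$. By (9), the remaining part has $|\cdot|_2$-norm at most $Cte^{-kt/4}\le C$. Adding the latter part to $(v,v')(t)$ proves the first claim.

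For the second, apply Lemma 5 to the orbit of $\mathcal K_R$. For data in $\mathcal K_R$, the norm $|(h,h')(0)|_2$ is bounded, and by (9) it stays bounded. ∎

**Proof of Theorem B.** Work with the constants of $\mathcal B$. Choose $\omega^*\ge\omega_*$ so large that $g_j=0$ for $\omega_j\ge\omega^*$, and $C/\omega^*\le k/2-\gamma$ for the constant of Lemma 4(a). Let $F=\operatorname{span}\{\varphi_j:\omega_j<\omega^*\}$.

The coordinates outside $F$ solve homogeneous linear equations, so $F\times F$ is positively invariant. By Lemma 4(a), in $\mathcal B$ they satisfy $[u_j]_j(t)\le Ce^{-\gamma t}[u_j]_j(0)$. Sum the squares and use that $\mathcal B$ is absorbing. ∎

**Proof of Theorem A(3).** Choose $X^0$ and $r>0$ such that $X^j=X^0+(0,r\varphi_j)\in\mathcal D$ for all $j$. Apply Lemma 5, on the orbit of $\mathcal D$, to the trajectory of $X^j$, and consider its $j$th coordinate.

As $j\to\infty$, we have $[h_j]_j(0)\to r$ and $[v_j]_j(t)\to0$. For fixed $t$, Lemma 4(a) gives
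$$\liminf_{j\to\infty}[h_j]_j(t)\ge cr\,e^{-kt/2}.$$
The $j$th coordinate projection tends to zero uniformly on the compact set $\mathcal K$. Therefore $\liminf_j\operatorname{dist}(S_tX^j,\mathcal K)\ge cr\,e^{-kt/2}$. ∎

## 4. Covering at the endpoint rate

Let $\Pi_n$ be the projection in $Y$ onto the coordinates with $2^n\le\omega_j<2^{n+1}$. Its rank is at most $C2^n$. Put $\Pi_{<N}=\sum_{n<N}\Pi_n$. For $S_tX=(u,u')$, define
$$\Phi_t(X)=e^{kt/2}\big(u,\,u'+\tfrac k2u\big).$$

**Proposition 7.** *There are $t_0,\tau>0$, an integer $N\ge1$ and $K\ge1$ with the following property. Let $X^1,X^2\in\mathcal B_0:=S_{t_0}\mathcal B$, let $T>0$, and put $W(t)=\Phi_t(X^1)-\Phi_t(X^2)$. Suppose that*
$$
\begin{aligned}
|\Pi_{<N}W(t)|&\le1&&\text{for }t\in\tau\mathbb N\cap(0,T),\\
|\Pi_nW(t)|&\le2^{-n}&&\text{for }t\in3^n\mathbb N\cap(0,T),\ n\ge N.
\end{aligned}\tag{10}
$$
*Then $|W(t)|\le K$ on $[0,T]$.*

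*Proof.* Take $2^N\ge\omega_*$. Constants denoted by $C$ do not depend on $N,t_0,\tau,T$. Put $\mu=\max_{[0,T]}|W|$, and note that $|W(0)|\le C$.

Let $u^1,u^2$ be the two solutions, with coefficients $q^1,q^2$. Then $W=(w,w')$, where $w=e^{kt/2}(u^1-u^2)$ solves
$$w''+(L+q^1B-k^2/4)w=-\varrho Bu^2,\qquad \varrho=S\big(B(u^1+u^2),w\big).\tag{11}$$
By symmetry of $B$,
$$\varrho'=S\big((u^1+u^2)',Bw\big)+S\big(B(u^1+u^2),w'\big).$$
Hence $|\varrho|+|\varrho'|\le C\mu$ on $[0,T]$.

Split $u^2=v+h$ by Lemma 5, starting at time $-t_0$. Then
$$|(h,h')(t)|\le Ce^{-k(t+t_0)/4}.\tag{12}$$

*High frequencies.* Let $j$ belong to block $n\ge N$, define $\nu_j$ using $q^1$, and put $f_j=-b_j\varrho v_j/\nu_j^2$. By (9),
$$\omega_j(|f_j|+|f_j'|)\le C\mu\,4^{-n}|g_j|.\tag{13}$$
Equation (11) becomes
$$(w_j-f_j)'=w_j'-f_j',\qquad (w_j')'=-\nu_j^2(w_j-f_j)-b_j\varrho h_j.$$

Given $t\le T$, let $t_n$ be the last point of $\{0\}\cup(3^n\mathbb N\cap(0,T))$ not exceeding $t$. Then $t-t_n\le3^n\le\omega_j^2$. By (8), the propagator of this system is bounded by $C$ on $[t_n,t]$. Duhamel's formula, (10) and (13) give
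$$|\Pi_nW(t)|\le C\big(2^{-n}+|\Pi_nW(0)|\big)+C\mu(3/4)^n+C\mu\int_0^\infty|\Pi_n(h,h')(s)|\,ds.$$
Take the $\ell^2$ norm over $n\ge N$. Minkowski's inequality and (12) yield
$$|(I-\Pi_{<N})W(t)|\le C+C\mu\big((3/4)^N+e^{-kt_0/4}\big).$$
Fix $N$ and $t_0$ so that the right side is at most $C+\mu/4$.

*Low frequencies.* Equation (11) gives $|(\Pi_{<N}W)'|\le C_N\mu$. By (10), $|\Pi_{<N}W(t)|\le C+C_N\tau\mu$. Choose $\tau=1/(4C_N)$.

Adding the two estimates gives $\mu\le C+\mu/2$. ∎

**Proposition 8.** *There is $\mathfrak h<\infty$ such that, for every $T\ge0$, the set $S_T\mathcal B_0$ is covered by at most $e^{\mathfrak hT}$ sets of diameter at most $Ce^{-kT/2}$.*

*Proof.* Call each pair (time, projection) occurring in (10) an *event*. Only finitely many events precede $T$. Process them in chronological order, starting from the trivial partition of $\mathcal B_0$. At each event, refine the partition so that any two points of one cell satisfy the corresponding inequality in (10).

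Consider an event at time $t$. Two points of a current cell satisfy all the inequalities at earlier times. By Proposition 7 with $T=t$, the image of that cell under $\Phi_t$ has diameter at most $K$.

A set of diameter at most $K$ in a $d$-dimensional Euclidean space can be split into at most $(5K/\delta)^d$ sets of diameter at most $\delta\le1$. So a low-frequency event multiplies the number of cells by at most a constant. An event for block $n$ multiplies it by at most
$$(5K2^n)^{C2^n}\le e^{Cn2^n}.$$
The logarithm of the final number of cells is thus at most
$$\frac{CT}{\tau}+CT\sum_{n\ge N}\frac{n2^n}{3^n}=:\mathfrak hT.$$
By Proposition 7, each final cell has image of diameter at most $K$ under $\Phi_T$, and hence at most $Ce^{-kT/2}$ under $S_T$. ∎

## 5. Proof of Theorem A(1) and (2)

Take $R,R'$ from Corollary 6. For each integer $n\ge0$, choose one point of $S_n\mathcal B_0$ in each set of the covering in Proposition 8. Replace it by a point of $\mathcal K_R$ at distance at most $Ce^{-kn/2}$. This gives finite sets $\mathcal N_n\subset\mathcal K_R$ with
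$$\#\mathcal N_n\le e^{\mathfrak hn},\qquad \operatorname{dist}(S_n\mathcal B_0,\mathcal N_n)+\operatorname{dist}(\mathcal N_n,S_n\mathcal B_0)\le Ce^{-kn/2}.\tag{14}$$
Define
$$\mathcal M=\overline{\bigcup_{n\ge0}\bigcup_{t\ge0}S_t\mathcal N_n}^{\,Y}\subset\mathcal K_{R'}.$$
This set is compact, positively invariant and bounded in $H^4\times H^4$. Let $Ce^{at}$ be a Lipschitz bound for $S_t$ on the orbit of $\mathcal B\cup\mathcal K_R$.

*Attraction.* For $n\le t\le n+1$, (14) gives
$$\operatorname{dist}(S_t\mathcal B_0,S_{t-n}\mathcal N_n)\le Ce^{-kt/2}.$$
Since $\mathcal B_0$ is absorbing, assertion (2) follows. It implies $\mathcal A\subset\mathcal M$.

*Dimension.* The set $\mathcal B_0$ is positively invariant. Choose $t_1$ with $S_{t_1}\mathcal K_R\subset\mathcal B_0$. Given $T\ge1$, put $\epsilon=e^{-kT/2}$ and $n_T=(1+2a/k)T$. Divide the points $S_tX$, with $X\in\mathcal N_n$, into three classes.

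- If $t\ge T+t_1$, the point lies in $S_T\mathcal B_0$.
- If $t<T+t_1$ and $n\ge n_T$, the point is within $Ce^{at-kn/2}\le C\epsilon$ of $S_{n+t}\mathcal B_0\subset S_T\mathcal B_0$.
- The remaining points lie on at most $(n_T+1)e^{\mathfrak hn_T}$ orbit segments of duration $T+t_1$.

By Proposition 8, the first two classes are covered by $e^{\mathfrak hT}$ balls of radius $C\epsilon$. The segments in the third class have uniformly bounded speed in $Y$, because $\mathcal K_{R'}$ is bounded in $\operatorname{dom}A\times V$. Each is therefore covered by $C(T+t_1)/\epsilon$ such balls.

The total number of balls is at most a fixed power of $1/\epsilon$. So $\mathcal M$ has finite fractal dimension in $Y$.

Finally, $|Z|_1^2\le|Z|_0|Z|_2$. Hence a subset of $\mathcal K_{R'}$ of $|\cdot|$-diameter $\epsilon$ has $|\cdot|_1$-diameter at most $\sqrt{2R'\epsilon}$. The dimension of $\mathcal M$ in $H^4\times H^2$ is thus at most twice its dimension in $Y$. ∎

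## 6. Proof of Theorem C

We find an orbit in $\mathcal A$ that spirals into an equilibrium in infinitely many independent directions. The notation of this section is independent of Sections 3–5.

For $\theta=(\alpha,g)\in\mathbb R\times H_1$, the space $Y\cap(H_1\times H_1)$ is invariant. On it, (2) reads
$$u''+ku'+(A-\alpha D-P+S\|u\|^2)u=g.\tag{15}$$
Let $e_j$ be orthonormal eigenfunctions for $\mu_j$, and put $\delta_j=\mu_j-\mu_1$. The hypotheses give
$$k^2/4<2\varepsilon<\delta_2<\delta_3<\cdots.$$

### Step 1. A connecting orbit

At $\theta=0$, the origin is a hyperbolic equilibrium of (15) with one unstable direction. One branch of its unstable manifold is $x(t)e_1$, where
$$x''+kx'-\varepsilon x+Sx^3=0.$$
Here $x\to0$ exponentially at $-\infty$. The energy of this orbit is negative and decreasing, so $x\to x_*:=\sqrt{\varepsilon/S}$ at $+\infty$.

The linearization at $x_*e_1$ is $z''+kz'+M_0z=0$, where $M_0$ has eigenvectors $e_j$ and eigenvalues $2\varepsilon,\delta_2,\delta_3,\dots$. Its semigroup is $O(e^{-kt/2})$.

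By the implicit function theorem, $x_*e_1$ continues to an equilibrium $u_+(\theta)$, analytic in small $\theta$. For $z=u-u_+(\theta)$, equation (15) becomes
$$z''+kz'+M_\theta z=N_\theta(z),\tag{16}$$
where $N_\theta$ consists of quadratic and cubic terms, and
$$\|(M_\theta-M_0)z\|\le C|\theta|\,\|M_0^{1/4}z\|.$$

The connecting orbit also continues analytically, as follows. Fix $T_-$ very negative and $T_+$ very positive.

- On $(-\infty,T_-]$, solve the Lyapunov–Perron equation in bounded continuous functions, keeping the unstable coordinate at $T_-$ fixed.
- On $[T_-,T_+]$, use analytic dependence for the initial value problem.
- On $[T_+,\infty)$, solve Duhamel's equation for (16), relative to $M_0$, in the norm $\sup e^{k(t-T_+)/3}\|(z,z')\|_Y$.

The first and third problems are contractions on small balls. They depend holomorphically on $\theta$ in a small complex ball, since the nonlinearity is polynomial.

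We obtain a bounded complete solution $u^\theta$ for which $N_\theta(z)=O(e^{-2kt/3})$ as $t\to+\infty$, uniformly in that ball. For real $\theta$, this orbit and its limit lie in $\mathcal A$.

### Step 2. Asymptotic amplitudes

Apply Lemma 2 to $M_0$ and $M_\theta-M_0$, with a point $s_n$ in the middle of every spectral gap. The required sum converges by Lemma 1(b), as in Proposition 3.

For $\theta$ in a small real ball $\mathcal O$, the operator $M_\theta$ therefore has a Riesz basis of eigenvectors. Its eigenvalues are $\nu_j(\theta)^2+k^2/4$, with distinct $\nu_j(\theta)>0$. These numbers and the eigenprojections $Q_j(\theta)$ are analytic on $\mathcal O$.

The norm equivalence (6) holds for this basis by the same proof. So the linear semigroup of (16) is $O(e^{-kt/2})$, and Duhamel's formula gives
$$\|(z,z')(t)\|_Y\le Ce^{-kt/2}\qquad(t\ge0).\tag{17}$$

Put $l_j(z)=(Q_j(\theta)z,e_j)$ and $w_j=e^{kt/2}l_j(z)$. Then $w_j''+\nu_j^2w_j=O(e^{-kt/6})$. Hence the limit
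$$a_j(\theta)=\lim_{t\to\infty}e^{-i\nu_jt}(w_j'+i\nu_jw_j)\tag{18}$$
exists. The convergence is uniform on a complex neighbourhood of each point of $\mathcal O$, chosen so that $|\operatorname{Im}\nu_j|<k/12$. Thus $a_j$ is analytic, and (18) may be differentiated in $\theta$.

*Claim: if $a_j(\theta)\neq0$ for all $j\ge2$, then $\mathcal A$ lies in no finite-dimensional $C^1$ submanifold.*

Suppose it does, and let $\mathcal T$ be the tangent space at $(u_+,0)$. By (17), the distance from $(z,z')(t)$ to $\mathcal T$ is $o(e^{-kt/2})$. Some nontrivial finite combination $\sum_{j\ge2}c_jl_j$, applied to the first component, vanishes on $\mathcal T$. Hence $\sum c_jw_j(t)\to0$. But (18) gives
$$\sum c_jw_j(t)=\sum c_j\nu_j^{-1}\operatorname{Im}(a_je^{i\nu_jt})+o(1),$$
and a nonzero trigonometric polynomial does not tend to zero. This proves the claim.

An analytic function on $\mathcal O$ that is not identically zero is nonzero on an open dense set. By Baire's theorem, it remains to show that $a_j\not\equiv0$ for every $j\ge2$.

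### Step 3. A scalar problem

Put $p=Sx^2-\varepsilon$ and $\nu_1=\sqrt{2\varepsilon-k^2/4}$. The function $\zeta=e^{kt/2}(x-x_*)$ is a nonzero solution of
$$\zeta''+\big(\nu_1^2+O(e^{-kt/2})\big)\zeta=0.$$
It therefore equals a nonzero harmonic oscillation of frequency $\nu_1$, up to an error that is $O(e^{-kt/2})$ together with its derivative. Consequently
$$e^{kt/2}p(t)=\beta e^{i\nu_1t}+\bar\beta e^{-i\nu_1t}+O(e^{-kt/2}),\qquad\beta\ne0.\tag{19}$$

For $\delta$ near $[2\varepsilon,\infty)$, put $\nu=\sqrt{\delta-k^2/4}$. Let $U_\delta$ be the unique solution of
$$U''+kU'+(\delta+p)U=1$$
that is bounded at $-\infty$. Let $f$ be the solution of $f''+(\nu^2+p)f=0$ asymptotic to $e^{-i\nu t}$ at $+\infty$. Both are given by convergent Volterra series, because $p+\varepsilon$ decays exponentially at $-\infty$ and $p$ decays exponentially at $+\infty$. Both are analytic in $\delta$.

The function $w=e^{kt/2}(U_\delta-1/\delta)$ solves $w''+(\nu^2+p)w=-e^{kt/2}p/\delta$. So the Wronskian $\mathcal W=w'f-wf'$ satisfies
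$$\mathcal W'=-\delta^{-1}e^{kt/2}pf.$$
For $\delta>2\varepsilon$, (19) shows that $\mathcal W$ is bounded on $[0,\infty)$. Using $\mathcal W$ and its complex conjugate, we see that $w,w'$ are bounded and that
$$\mathcal W=e^{-i\nu t}(w'+i\nu w)+o(1).$$
Integrating the equation for $\mathcal W$ with the help of (19) gives
$$\Psi(\delta):=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\nu t}(w'+i\nu w)\,dt=\frac{\beta}{i\delta(\nu_1-\nu)}+\Psi_0(\delta),$$
where $\Psi_0$ is analytic near $[2\varepsilon,\infty)$.

Thus $\Psi$ is analytic on $(2\varepsilon,\infty)$ and unbounded as $\delta\downarrow2\varepsilon$. It has at most countably many zeros.

Rescaling time by $\sqrt\varepsilon$ shows that this zero set is $\varepsilon Z_\kappa$, where the countable set $Z_\kappa$ depends only on $\kappa$. The numbers $\delta_j$ do not depend on $\varepsilon$. Hence, for all but countably many $\varepsilon$,
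$$\Psi(\delta_j)\ne0\qquad\text{for every }j\ge2.\tag{20}$$

### Step 4. Conclusion

Fix $j\ge2$, and let $\partial$ denote differentiation at $\theta=0$ in the direction $(0,e_j)$. Differentiating (15) gives
$$(\partial u^\theta,e_j)=U_{\delta_j},\qquad (\partial u_+,e_j)=1/\delta_j.$$
At $\theta=0$ we have $z=(x-x_*)e_1$ and $w_j\equiv0$. Therefore
$$\partial w_j=e^{kt/2}(U_{\delta_j}-1/\delta_j)+(\partial l_j)(e_1)\,\zeta,$$
and
$$\partial a_j=\lim_{t\to\infty}e^{-i\nu_jt}(\partial w_j'+i\nu_j\partial w_j).$$
Compute this limit as a time average. The term containing $\zeta$ contributes zero, because $\nu_j>\nu_1>0$. So $\partial a_j=\Psi(\delta_j)$, which is nonzero by (20). Hence $a_j\not\equiv0$, and Theorem C follows from Step 2. ∎
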